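\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\proofc}{\noindent{\sc Proof} \ }
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\proj}{{\cal P}}
\newcommand{\neps}{n_\eps}
\newcommand{\ceps}{c_\eps}
\newcommand{\ueps}{u_\eps}
\newcommand{\onz}{\overline{n_0}}
\allowdisplaybreaks
\begin{document}
\title{Boundedness in a three-dimensional chemotaxis-Stokes system\\
with general sensitivity under arbitrarily weak\\ and intermittent dominance of diffusion}
\author{Claude}
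\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper studies the system
\[
\left\{\begin{array}{rcl}
n_t+u\cdot\nabla n&=&\nabla\cdot(D(n)\nabla n)-\nabla\cdot(nS(x,n,c)\cdot\nabla c),\\[1mm]
c_t+u\cdot\nabla c&=&\Delta c-nf(c),\\[1mm]
u_t+\nabla P&=&\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0,
\end{array}\right.
\]
in a smoothly bounded, not necessarily convex domain $\Omega\subset\R^3$, with a bounded matrix-valued sensitivity $S$.
For convex $\Omega$, Winkler constructed global bounded weak solutions if $D(n)\ge k_Dn^{m-1}$ with $m>\frac76$, and
later, for $f(c)=c$, if $\liminf_{n\to\infty}D(n)$ is large.

\smallskip\noindent
We show that such solutions exist for all large data and every consumption rate $f\ge0$ with $f(0)=0$ as soon as
\[
\frac{|S(x,n,c)|}{D(n)}\to0\qquad\mbox{as } n\to\infty .
\]
No rate and no quantitative lower bound for $D$ are needed, and smallness of this quotient in a geometric mean is enough.
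The proof rests on an inequality for heat potentials: the energy of a nonnegative source grows strictly sublinearly with the diffusivity.

\smallskip\noindent
For consumption rates such as $f(c)=c$, and under a one-sided doubling condition on $D$, a second argument shows that already
\[
\limsup_{n\to\infty}D(n)=\infty
\]
is sufficient. In all these cases $n$ converges uniformly to its spatial mean as $t\to\infty$.
\end{abstract}

\section{Introduction}
This work deals with the chemotaxis-Stokes system
\begin{equation}\label{0}
\left\{\begin{array}{rcll}
n_t+u\cdot\nabla n&=&\nabla\cdot\big(D(n)\nabla n\big)-\nabla\cdot\big(nS(x,n,c)\cdot\nabla c\big),\quad&x\in\Omega,\ t>0,\\[1mm]
c_t+u\cdot\nabla c&=&\Delta c-nf(c),&x\in\Omega,\ t>0,\\[1mm]
u_t&=&\Delta u-\nabla P+n\nabla\phi,&x\in\Omega,\ t>0,\\[1mm]
\nabla\cdot u&=&0,&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^3$. It describes bacteria of density $n$ which consume oxygen of concentration $c$, respond to its
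gradient, and drive a slow flow with velocity $u$ and pressure $P$ by their weight (\cite{tuval}).
The sensitivity $S$ is a matrix, so that the tactic flux may have rotational components (\cite{xue_othmer}).
For such $S$ the usual entropy inequality is lost, and one may ask how much diffusion is needed to keep $n$ bounded.

\medskip\noindent
{\bf Algebraic hypotheses on $D$ and $S$.}\quad
For scalar sensitivities and $D(n)\simeq n^{m-1}$, locally bounded solutions were found for $m>\frac87$ in \cite{taowin}, and globally
bounded ones for $m>\frac98$ in \cite{win18} and for $m>1$ in \cite{jin}. When $D$ and $S$ are constant scalars and $f(c)=c$, global regularity
has recently been obtained in $\R^3$ (\cite{swy1}), and in bounded domains in the absence of fluid (\cite{swy2}).

For matrix-valued $S$, our point of departure is the theorem of Winkler \cite[Theorem 1.1]{win15}. It provides global bounded weak
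solutions in convex domains, for general $f$ and bounded $S$, if $D(n)\ge k_Dn^{m-1}$ with $m>\frac76$.
Locally bounded solutions were obtained for $m>\frac{10}9$ in \cite{zheng}. For $D\equiv1$ and $f(c)=c$, global existence was shown in
\cite{wang_cao} under the condition $|S|\le C(1+n)^{-\alpha}$ with $\alpha>\frac16$.

\medskip\noindent
{\bf Hypotheses without growth rates.}\quad
The strongest result known to us, and the one closest to ours, is again due to Winkler \cite{win22}. It concerns $f(c)=c$ and
convex $\Omega$, and gives global bounded weak solutions if
\begin{equation}\label{w22}
\liminf_{n\to\infty}D(n)>L_0\qquad\mbox{and}\qquad\liminf_{n\searrow0}\frac{D(n)}n>0,
\end{equation}
where $L_0$ depends on a bound for the initial signal. There $S$ may even be singular like $c^{-1/2}$.

Condition (\ref{w22}) asks for strong diffusion at {\em all} large densities. We shall see that, for bounded $S$, diffusion only has to be strong
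{\em relative to $S$}, and only on {\em part} of the density range. This holds for general $f$. For $f(c)=c$ and reasonably regular $D$,
the ranges of strong diffusion may moreover be arbitrarily sparse.

\medskip\noindent
{\bf Main results.}\quad
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. We complement (\ref{0}) by
\begin{equation}\label{0i}
n(\cdot,0)=n_0,\quad c(\cdot,0)=c_0,\quad u(\cdot,0)=u_0\qquad\mbox{in }\Omega
\end{equation}
and
\begin{equation}\label{0b}
\big(D(n)\nabla n-nS(x,n,c)\cdot\nabla c\big)\cdot\nu=0,\quad \frac{\partial c}{\partial\nu}=0,\quad u=0\qquad\mbox{on }\pO .
\end{equation}
With $A_r$ denoting the Stokes operator in $L^r_\sigma(\Omega)$, the initial data are those of \cite{win15}:
\begin{equation}\label{init}
\left\{\begin{array}{l}
n_0\ge0\mbox{ is H\"older continuous in }\bO,\qquad 0\le c_0\in W^{1,\infty}(\Omega),\\[1mm]
u_0\in D(A_r^\beta)\mbox{ for some }\beta\in(\frac12,1)\mbox{ and all }r\in(1,\infty).
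\end{array}\right.
\end{equation}
The standing assumptions on the coefficients are
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
D\in C^0([0,\infty))\mbox{ with }D>0\mbox{ on }(0,\infty),\\[1mm]
S\in C^2(\bO\times[0,\infty)^2;\R^{3\times3})\mbox{ with }|S(x,n,c)|\le S_0(c)\mbox{ for some nondecreasing }S_0,\\[1mm]
f\in C^1([0,\infty))\mbox{ with }f\ge0\mbox{ and }f(0)=0,\qquad \phi\in W^{1,\infty}(\Omega).
\end{array}\right.
\end{equation}
The condition $f(0)=0$, tacit in \cite{win15}, keeps $c$ nonnegative. Our first result reads as follows.

\begin{theo}\label{theo1}
Assume (\ref{hyp}), and suppose that for each $c_\star>0$,
\begin{equation}\label{ratio}
\sup_{x\in\Omega,\ c\in[0,c_\star]}\frac{|S(x,n,c)|}{D(n)}\to0\qquad\mbox{as }n\to\infty .
\end{equation}
Then for all data satisfying (\ref{init}), the problem (\ref{0}), (\ref{0i}), (\ref{0b}) has a global weak solution in the sense of
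Definition \ref{defi_weak} such that, with some $C>0$,
\begin{equation}\label{bound}
\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le C\qquad\mbox{for all }t>0 .
\end{equation}
Moreover, $c$ and $u$ belong to $C^0(\bO\times[0,\infty))$, and $n\in C^0_{w-\star}([0,\infty);L^\infty(\Omega))$.
\end{theo}

This contains \cite[Theorem 1.1]{win15}. It covers every $D$ with $D(n)\to\infty$, however degenerate at $n=0$.
It also covers linear diffusion with any sensitivity that tends to zero as $n\to\infty$, and diffusivities that decay.
Theorem \ref{theo1} is a special case of the following quantitative statement, in which we write
\begin{equation}\label{dj}
\delta_j:=\min\bigg\{1,\ \sup\Big\{\frac{|S(x,n,c)|}{D(n)}\ \Big|\ x\in\Omega,\ 2^j\le n\le2^{j+1},\ 0\le c\le\|c_0\|_{L^\infty(\Omega)}\Big\}\bigg\},
\quad j\in\N .
\end{equation}

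\begin{theo}\label{theo2}
For each $L\ge1$ there exists $\delta_\star=\delta_\star(\Omega,L)\in(0,1)$ such that the conclusion of Theorem \ref{theo1} holds whenever
(\ref{init}) and (\ref{hyp}) are satisfied with
\begin{equation}\label{L}
\max\Big\{\|n_0\|_{L^1(\Omega)},\ \|c_0\|_{L^\infty(\Omega)},\ \|u_0\|_{L^3(\Omega)},\ \|\nabla\phi\|_{L^\infty(\Omega)},\
S_0(\|c_0\|_{L^\infty(\Omega)})\Big\}\le L
\end{equation}
and
\begin{equation}\label{mean}
\liminf_{J\to\infty}\ \Big(\prod_{j=J}^{2J-1}\delta_j\Big)^{\frac1J}<\delta_\star .
\end{equation}
\end{theo}

For instance, (\ref{mean}) holds if $\delta_j\to0$ along a set of indices of positive upper density, whatever $D$ does on the other
dyadic intervals. It also holds for $D\equiv d$ with $d>L/\delta_\star$, a threshold which does not depend on $f$.

For consumption rates like $f(c)=c$ or $f(c)=\frac c{1+c}$, no density condition is needed.

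\begin{theo}\label{theo3}
Assume (\ref{hyp}), and let $f'(0)>0$ and $f>0$ on $(0,\infty)$. Suppose that with some $\Lambda\ge1$,
\begin{equation}\label{doub}
D(s')\le\Lambda D(s)\qquad\mbox{whenever }1\le s\le s'\le2s,
\end{equation}
and that
\begin{equation}\label{unb}
\limsup_{n\to\infty}D(n)=\infty .
\end{equation}
Then the conclusion of Theorem \ref{theo1} holds for all data satisfying (\ref{init}).
\end{theo}

Condition (\ref{doub}) excludes narrow spikes, and it holds if $nD'(n)/D(n)$ is bounded above for $n\ge1$.
Thus $D$ may equal $1$, or may decay, outside an arbitrarily sparse sequence of humps of increasing height.

Finally, the weak-$\star$ stabilization of $n$ found in \cite[Theorem 1.2]{win15} is in fact uniform.

\begin{theo}\label{theo4}
Each of the solutions from Theorems \ref{theo1}--\ref{theo3} satisfies
\[
n(\cdot,t)\to\onz:=\frac1{|\Omega|}\io n_0\ \mbox{ in }L^\infty(\Omega)\qquad\mbox{and}\qquad u(\cdot,t)\to0\ \mbox{ in }W^{1,\infty}(\Omega)
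\]
as $t\to\infty$. If $n_0\not\equiv0$ and $f>0$ on $(0,\infty)$, then also $c(\cdot,t)\to0$ in $W^{1,\infty}(\Omega)$.
\end{theo}

These theorems do not cover bounded $D$ together with large non-decaying $S$, and we do not prove that their hypotheses are necessary.
Unlike \cite{win22}, we do not treat sensitivities that are singular at $c=0$.

\medskip
The proof of Theorem \ref{theo2} is based on the quantity
\[
I(\lambda):=\iint_{\{n>\lambda\}}|\nabla c|^2 .
\]
If $|S|\le\delta D$ on $[\lambda,2\lambda]$, then in this range $\nabla n$ is small compared with $\lambda\nabla c$ in $L^2$, but the cell flux need not be.
So $n$ behaves like a solution of a heat equation with diffusivity $d=\frac1\delta$, whereas $c$ diffuses at unit rate.
A Hilbert space comparison of the two heat operators loses the factor $d$, which cancels the gain exactly.
We show that for {\em nonnegative} sources the loss is only $d^{1-\theta}$ with some $\theta>0$ (Lemma \ref{lem_key}).
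This gives $I(\frac32\lambda)\le C\delta^\theta I(\lambda)$ (Lemma \ref{lem_rec}), and a De Giorgi iteration completes the argument.
The use of heat potentials as test functions is borrowed from the theory of parabolic capacity (\cite{pierre}).

For Theorem \ref{theo3} we show that if $M$ is a level at which $D$ attains a large record value, then the inequality
\[
c+\frac{|\nabla c|}{\sqrt M}<K\Big(1-\frac nM\Big)
\]
persists for all times (Lemma \ref{lem_B}). As long as it holds, $1-\frac nM$ satisfies a Harnack inequality and can therefore decay only slowly,
while $c$ decays exponentially wherever $n$ is close to $M$.

\section{Regularized problems}
We use the approximation from \cite{lsxw} and \cite{win15}. For $\eps\in(0,1)$ let $D_\eps\in C^\infty([0,\infty))$ satisfy
$D+\eps\le D_\eps\le D+2\eps$. Let $\rho_\eps\in C_0^\infty(\Omega)$ and $\chi_\eps\in C_0^\infty([0,\infty))$ take values in $[0,1]$ and increase
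to $1$ as $\eps\searrow0$, and put $S_\eps(x,n,c):=\rho_\eps(x)\chi_\eps(n)S(x,n,c)$.
With the Stokes operator $A$ and the Helmholtz projection $\proj$, we consider
\begin{equation}\label{0eps}
\left\{\begin{array}{l}
n_{\eps t}+\ueps\cdot\nabla\neps=\nabla\cdot\big(D_\eps(\neps)\nabla\neps-\neps S_\eps(x,\neps,\ceps)\cdot\nabla\ceps\big),\\[1mm]
c_{\eps t}+\ueps\cdot\nabla\ceps=\Delta\ceps-\neps f(\ceps),\\[1mm]
\ueps(\cdot,t)=e^{-tA}u_0+\int_0^te^{-sA}\proj[\neps(\cdot,t-s)\nabla\phi]\,ds,\\[1mm]
\partial_\nu\neps=\partial_\nu\ceps=0\ \mbox{ on }\pO,\qquad \neps(\cdot,0)=n_0,\quad\ceps(\cdot,0)=c_0 .
\end{array}\right.
\end{equation}

\begin{lem}\label{lem_ex}
For each $\eps\in(0,1)$, (\ref{0eps}) has a global solution with nonnegative $\neps$ and $\ceps$ in
$C^0(\bO\times[0,\infty))\cap C^{2,1}(\bO\times(0,\infty))$, with $\ceps\in L^\infty_{loc}([0,\infty);W^{1,\infty}(\Omega))$ and with
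$\ueps\in C^0([0,\infty);C^1(\bO))$. It satisfies
\begin{equation}\label{mass}
\io\neps(\cdot,t)=\io n_0\quad\mbox{and}\quad\|\ceps(\cdot,t)\|_{L^\infty(\Omega)}\le\|c_0\|_{L^\infty(\Omega)}\qquad\mbox{for all }t>0
\end{equation}
as well as
\begin{equation}\label{diss}
\int_0^\infty\!\!\io\neps f(\ceps)\le\io c_0\qquad\mbox{and}\qquad\int_0^\infty\!\!\io|\nabla\ceps|^2\le\frac12\io c_0^2 .
\end{equation}
\end{lem}
\proof
The construction is that of \cite[Lemma 2.1]{win15}, and it uses neither convexity nor growth of $D$.
A local solution is obtained by a fixed point argument, and the maximum principle gives nonnegativity and the bound for $\ceps$.
If $k\ge\|n_0\|_{L^\infty(\Omega)}$ and $\chi_\eps=0$ on $[k,\infty)$, then testing by $(\neps-k)_+$ shows that $\neps\le k$.
Hence the first equation is uniformly parabolic, and regularity theory makes the solution global.
The remaining assertions follow by integrating the first two equations and testing the second by $\ceps$.
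\qed

From now on we fix $L\ge1$ such that (\ref{L}) holds. Then $\ceps\le L$ and $|S_\eps(x,\neps,\ceps)|\le L$.
All constants are independent of $\eps$ and of the time horizon $T$, and $\|\cdot\|_p$ is the norm in $L^p(\Omega)$.
We shall repeatedly test the first equation as follows.

\begin{lem}\label{lem_Phi}
Let $\Phi\in C^1([0,\infty))$ be convex and piecewise $C^2$. Then for all $T>0$,
\[
\io\Phi(\neps(\cdot,T))+\frac12\int_0^T\!\!\io\Phi''(\neps)D_\eps(\neps)|\nabla\neps|^2
\le\io\Phi(n_0)+\frac12\int_0^T\!\!\io\Phi''(\neps)\frac{\neps^2|S_\eps|^2}{D_\eps(\neps)}|\nabla\ceps|^2 .
\]
\end{lem}
\proof
Multiply by $\Phi'(\neps)$, integrate by parts using $\nabla\cdot\ueps=0$, and apply Young's inequality.
\qed

\section{A priori estimates}
We shall use two standard facts. The first is the embedding inequality
\begin{equation}\label{sob}
\int_{t_1}^{t_2}\!\!\io|\varphi|^{\frac{10}3}\le C(\Omega)\Big(\sup_{t\in(t_1,t_2)}\io\varphi^2\Big)^{\frac23}\int_{t_1}^{t_2}\|\varphi\|_{W^{1,2}(\Omega)}^2 .
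\end{equation}
The second is \cite[Lemma II.5.6]{LSU}: for $C>0$ and $b>1$ there is $\eta>0$ such that, for nonnegative $y_i$,
\begin{equation}\label{iter}
y_{i+1}\le Cb^iy_i^{5/3}\ \mbox{ for all }i\ge0\ \mbox{ and }\ y_0\le\eta\qquad\mbox{imply}\qquad y_i\to0 .
\end{equation}

\subsection{Estimates for $u$ and $\nabla c$}
Mass conservation alone bounds $\ueps$ in the weak Lebesgue space $L^{3,\infty}(\Omega)$. The argument is an instance of the real
interpolation method in \cite{yamazaki}.

\begin{lem}\label{lem_u}
There exists $C=C(\Omega,L)$ such that
\[
\|\ueps(\cdot,t)\varphi\|_2\le C\|\varphi\|_{W^{1,2}(\Omega)}\qquad\mbox{for all }\varphi\in W^{1,2}(\Omega)\mbox{ and }t>0 .
\]
\end{lem}
\proof
The Stokes semigroup maps $L^2_\sigma(\Omega)$ into $L^\infty(\Omega)$ and into $L^6(\Omega)$ with norms at most $Cs^{-3/4}$ and $Cs^{-1/2}$,
respectively. By duality and the semigroup property,
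\[
\|e^{-sA}\proj\psi\|_2\le Cs^{-\frac34}\|\psi\|_1\quad\mbox{and}\quad\|e^{-sA}\proj\psi\|_6\le Cs^{-\frac54}\|\psi\|_1
\qquad\mbox{for }\psi\in L^2(\Omega;\R^3).
\]
Given $\xi>0$, we split the integral in (\ref{0eps}) into the part $U_1$ with $s<\xi^{-2}$ and the remainder $U_2$.
Since $\|\neps\nabla\phi\|_1\le L^2$, we have $\|U_1\|_2\le C\xi^{-1/2}$ and $\|U_2\|_6\le C\xi^{1/2}$. Also $\|e^{-tA}u_0\|_3\le C$.
Chebyshev's inequality gives $|\{|\ueps(\cdot,t)|>3\xi\}|\le C\xi^{-3}$.
The claim follows from H\"older's inequality in Lorentz spaces and the embedding $W^{1,2}(\Omega)\hookrightarrow L^{6,2}(\Omega)$.
\qed

As long as $\neps\le M$, the signal varies on spatial scales no smaller than $M^{-1/2}$.

\begin{lem}\label{lem_grad}
There exist $M_0>2\|n_0\|_\infty+2$ and $C>0$ such that if $M\ge M_0$ and $\neps\le M$ in $\Omega\times(0,T)$, then
\begin{equation}\label{grad1}
|\ueps|\le\sqrt M\qquad\mbox{and}\qquad|\nabla\ceps|\le C\sqrt M\qquad\mbox{in }\bO\times(0,T].
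\end{equation}
If moreover $T>\frac1M$, then for all $x_0\in\bO$,
\begin{equation}\label{grad2}
|\nabla\ceps(x_0,T)|\le C\sqrt M\,\sup\Big\{\ceps(x,t)\ \Big|\ x\in\Omega,\ |x-x_0|^2<\tfrac1M,\ T-\tfrac1M<t<T\Big\}.
\end{equation}
\end{lem}
\proof
By (\ref{mass}), $\|\neps\|_{5/3}\le L^{3/5}M^{2/5}$. Since $D(A_{5/3}^\gamma)\hookrightarrow L^\infty(\Omega)$ for $\gamma\in(\frac9{10},1)$, the smoothing
estimate for $A^\gamma e^{-sA}$ (\cite[Lemma 2.3]{cao_lankeit}) gives $|\ueps|\le CM^{2/5}$. This is at most $\sqrt M$ if $M_0$ is large.

The Neumann heat semigroup satisfies $\|\nabla e^{s\Delta}\varphi\|_\infty\le C_1\min\{s^{-1/2}\|\varphi\|_\infty,\|\nabla\varphi\|_\infty\}$
(\cite[Lemma 2.1]{cao_lankeit}). With $\mu:=4\pi C_1^2M$ we write
\[
c_{\eps t}=(\Delta-\mu)\ceps+\big(\mu\ceps-\neps f(\ceps)-\ueps\cdot\nabla\ceps\big).
\]
As $C_1\int_0^\infty s^{-1/2}e^{-\mu s}ds=\frac1{2\sqrt M}$, the finite number $N:=\sup_{t<T}\|\nabla\ceps(\cdot,t)\|_\infty$ satisfies
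\[
N\le C_1\|\nabla c_0\|_\infty+\frac1{2\sqrt M}\Big(\mu L+M\max_{[0,L]}f+\sqrt MN\Big).
\]
This proves (\ref{grad1}).

In the variables $\sqrt Mx$ and $Mt$, the function $\ceps$ solves a homogeneous linear Neumann problem with drift bounded by $1$ and
zero-order coefficient bounded by $\max_{[0,L]}|f'|$. The boundaries of the domains $\sqrt M\Omega$ are uniformly smooth. So (\ref{grad2}) follows from the
local $W^{2,1}_p$ estimates up to the boundary with $p>5$ (\cite[Chapter IV]{LSU}).
\qed

\subsection{Heat potentials of nonnegative sources}
This subsection is independent of (\ref{0eps}). Let $B:=1-\Delta$ in $L^2(\Omega)$, with domain
$D(B)=\{\varphi\in W^{2,2}(\Omega)\,|\,\partial_\nu\varphi=0\}$. For $g\in L^2(\Omega\times\R)$ and $d>0$ put
\[
G_d^\pm g(t):=\int_0^\infty e^{-dsB}g(t\mp s)\,ds,\qquad t\in\R .
\]
The function $V=G_d^\pm g$ belongs to $W^{1,2}(\R;L^2(\Omega))\cap L^2(\R;D(B))$, solves $\pm V_t+dBV=g$, and is nonnegative if $g$ is.
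The two operators are adjoint to each other. Hence the energy
\begin{equation}\label{E}
E_d(g):=\int_\R\io g\,G_d^\pm g=d\int_\R\|G_d^\pm g\|_{W^{1,2}(\Omega)}^2
\end{equation}
does not depend on the sign. For $d\ge1$ one has $E_d(g)\le dE_1(g)$, and sources that oscillate rapidly in time show that the factor $d$ is optimal.
To improve this for $g\ge0$, we use a consequence of the inequality of Lions and Villani for square roots (\cite{lions_villani}; cf.~also \cite[Lemma 3.3]{win12}).

\begin{lem}\label{lem_LV}
There exists $C=C(\Omega)$ such that all nonnegative $\varphi,\psi\in D(B)$ satisfy
\[
-\io\psi B\varphi\le C\Big(\io\varphi\psi\Big)^{\frac12}\|B\varphi\|_2^{\frac12}\|B\psi\|_2^{\frac12}.
\]
\end{lem}
\proof
For $\eta>0$ let $Y(\varphi):=\io\frac{|\nabla\varphi|^4}{(\varphi+\eta)^2}$. Since $W^{2,2}(\Omega)\hookrightarrow W^{1,6}(\Omega)$ and $\partial_\nu\varphi=0$, we may
integrate by parts to find
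\[
Y(\varphi)=\io\frac{|\nabla\varphi|^2\Delta\varphi+2\nabla\varphi\cdot(D^2\varphi\cdot\nabla\varphi)}{\varphi+\eta}\le(2+\sqrt3)\,Y(\varphi)^{\frac12}\|D^2\varphi\|_2 .
\]
Thus $Y(\varphi)\le C\|B\varphi\|_2^2$ by elliptic regularity. H\"older's inequality gives
\[
-\io\psi B\varphi\le\io|\nabla\varphi||\nabla\psi|\le\Big(\io(\varphi+\eta)(\psi+\eta)\Big)^{\frac12}Y(\varphi)^{\frac14}Y(\psi)^{\frac14},
\]
and we let $\eta\searrow0$.
\qed

We apply this to averages of $g$ over the past and over the future.

\begin{lem}\label{lem_key}
There exists $\theta=\theta(\Omega)\in(0,1)$ such that every nonnegative $g\in L^2(\Omega\times\R)$ satisfies
\[
E_d(g)\le d^{1-\theta}E_1(g)\qquad\mbox{for all }d\ge1 .
\]
\end{lem}
\proof
Let $g\not\equiv0$. Let $(e_k)$ be an orthonormal basis of eigenfunctions of $B$, with eigenvalues $b_k\ge1$, and let $\hat g_k$ be the unitary Fourier transform of
$t\mapsto\io g(\cdot,t)e_k$. Define a finite measure $m$ on $[1,\infty)\times\R$ by
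$\int F\,dm:=\sum_k\int_\R F(b_k,\tau)|\hat g_k(\tau)|^2d\tau$. Then
\[
E_d(g)=\int\frac{d\,b}{d^2b^2+\tau^2}\,dm(b,\tau).
\]
Write $z:=b+i\tau$ and $X_j:=\int b^{j-1}|z|^{-j}\,dm$ for $j\in\{2,3,4\}$. Then $X_2=E_1(g)$, $0<X_4\le X_2$ and $X_3^2\le X_2X_4$. Moreover,
\begin{equation}\label{key1}
X:=\frac{\partial E_d(g)}{\partial d}\Big|_{d=1}=\int\frac{b(\tau^2-b^2)}{|z|^4}\,dm=-{\rm Re}\int\frac b{z^2}\,dm=X_2-2X_4 .
\end{equation}
For $\kappa>0$ consider the nonnegative functions
\[
\varphi_\kappa^\pm(t):=\int_0^\infty se^{-\kappa s}e^{-sB}g(t\mp s)\,ds .
\]
They arise from $g$ through the multipliers $(\kappa+z)^{-2}$ and $(\kappa+\bar z)^{-2}$. By Plancherel's theorem, with integrals over $\Omega\times\R$,
\[
\iint\varphi_\kappa^+\varphi_\kappa^-={\rm Re}\int\frac{dm}{(\kappa+z)^4},\qquad
\iint\varphi_\kappa^-B\varphi_\kappa^+={\rm Re}\int\frac{b\,dm}{(\kappa+z)^4},
\]
\[
\iint|B\varphi_\kappa^\pm|^2=\int\frac{b^2\,dm}{|\kappa+z|^4}.
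\]
Since $|\kappa+z|^2\ge\kappa^2+|z|^2$, we may integrate in $\kappa$ using Fubini's theorem and
\[
\int_0^\infty\frac{\kappa^2\,d\kappa}{(\kappa+z)^4}=\frac1{3z},\qquad
\int_0^\infty\frac{\kappa\,d\kappa}{(\kappa+z)^4}=\frac1{6z^2},\qquad
\int_0^\infty\frac{d\kappa}{|\kappa+z|^4}\le\frac1{|z|^3}.
\]
Lemma \ref{lem_LV} and H\"older's inequality in $t$ and $\kappa$ therefore give
\begin{align*}
\frac X6=-\int_0^\infty\kappa\iint\varphi_\kappa^-B\varphi_\kappa^+\,d\kappa
&\le C\Big(\int_0^\infty\kappa^2\iint\varphi_\kappa^+\varphi_\kappa^-\,d\kappa\Big)^{\frac12}\Big(\int_0^\infty\iint|B\varphi_\kappa^+|^2\,d\kappa\Big)^{\frac12}\\
&\le CX_2^{\frac12}X_3^{\frac12}\le CX_2^{\frac34}X_4^{\frac14}.
\end{align*}
By (\ref{key1}), the number $\xi:=X_4/X_2\in(0,1]$ satisfies $1\le2\xi+6C\xi^{1/4}\le(2+6C)\xi^{1/4}$.
With $\theta:=2(2+6C)^{-4}$ we obtain
\begin{equation}\label{key2}
X=(1-2\xi)X_2\le(1-\theta)E_1(g).
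\end{equation}
Now let $g^{(d)}(x,t):=g(x,t/d)$. A change of variables shows that $E_{sd}(g)=d^{-2}E_s(g^{(d)})$ for all $s>0$.
So (\ref{key2}), applied to $g^{(d)}$, says that $d\,\frac{\partial}{\partial d}E_d(g)\le(1-\theta)E_d(g)$ for all $d>0$. Integration gives the claim.
\qed

\subsection{Dissipation of the signal above a given density level}
For fixed $\eps\in(0,1)$ and $T>0$ we put
\[
I(\lambda)=I_{\eps,T}(\lambda):=\int_0^T\!\!\int_{\{\neps(\cdot,t)>\lambda\}}|\nabla\ceps|^2,\qquad\lambda>0 .
\]
This function is nonincreasing, and $I\le\frac12\io c_0^2$ by (\ref{diss}).
The second equation controls the energy of every part of $|\nabla\ceps|^2$. Only the sign of the consumption term matters here.

\begin{lem}\label{lem_en}
There exists $C=C(\Omega,L)$ with the following property. If $g$ is measurable with $0\le g\le|\nabla\ceps|^2$ in $\Omega\times(0,T)$ and $g=0$ for $t\notin(0,T)$, then
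\[
E_d(g)\le Cd^{1-\theta}\int_0^T\!\!\io g\qquad\mbox{for all }d\ge1 .
\]
\end{lem}
\proof
By Lemma \ref{lem_key} we may take $d=1$. The function $V:=G_1^+g$ is bounded and nonnegative, and $V(\cdot,0)=0$. Dropping nonpositive terms, we compute
\[
\frac12\frac d{dt}\io\ceps^2V^2+\io V^2|\nabla\ceps|^2\le-4\io\ceps V\nabla\ceps\cdot\nabla V-\io\ceps V^2\ueps\cdot\nabla\ceps+\io\ceps^2Vg .
\]
Let $Y:=\int_0^T\io V^2|\nabla\ceps|^2$. Since $\ceps\le L$, Lemma \ref{lem_u} and (\ref{E}) give $Y\le CY^{1/2}E_1(g)^{1/2}+L^2E_1(g)$, and so $Y\le CE_1(g)$.
Consequently,
\[
E_1(g)=\int_0^T\!\!\io gV\le\Big(\int_0^T\!\!\io g\Big)^{\frac12}Y^{\frac12}\le C\Big(\int_0^T\!\!\io g\Big)^{\frac12}E_1(g)^{\frac12},
\]
which is the claim.
\qed

For $\lambda\ge M_0$ and $\delta\in(0,1]$, we call $[\lambda,2\lambda]$ a {\em $\delta$-layer} if
\[
|S(x,n,c)|\le\delta D(n)\qquad\mbox{for all }x\in\Omega,\ n\in[\lambda,2\lambda]\mbox{ and }c\in[0,\|c_0\|_\infty].
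\]
Then also $|S_\eps|\le\delta D_\eps$ for these arguments. As $M_0>2\|n_0\|_\infty$, (\ref{mass}) shows that $\{\neps(\cdot,t)>\lambda\}$ fills at most half of
$\Omega$. By Poincar\'e's inequality,
\begin{equation}\label{poinc}
\|\varphi\|_{W^{1,2}(\Omega)}\le C(\Omega)\|\nabla\varphi\|_2\qquad\mbox{if }\varphi=0\mbox{ on }\{\neps(\cdot,t)\le\lambda\}.
\end{equation}

\begin{lem}\label{lem_layer}
Let $[\lambda,2\lambda]$ be a $\delta$-layer, $k\in[\lambda,2\lambda)$ and $Q:=\{(x,t)\in\Omega\times(0,T)\,|\,k<\neps<2\lambda\}$. Then
\[
\iint_Q|\nabla\neps|^2\le4\lambda^2\delta^2I(k),\qquad\iint_Q|D_\eps(\neps)\nabla\neps|^2\le4\lambda^2L^2I(k)
\]
and
\[
\sup_{t\le T}\io\big(\min\{\neps,2\lambda\}-k\big)_+^2\le4\lambda^2\delta L\,I(k).
\]
\end{lem}
\proof
Use Lemma \ref{lem_Phi} with $\Phi=0$ on $[0,k]$, $\Phi''=0$ on $(2\lambda,\infty)$, and $\Phi''$ equal to $1/D_\eps$, $D_\eps$ and $1$ on $(k,2\lambda)$, respectively.
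\qed

The next lemma is the main step toward Theorem \ref{theo2}.

\begin{lem}\label{lem_rec}
There exists $\Gamma=\Gamma(\Omega,L)\ge1$ such that for every $\delta$-layer $[\lambda,2\lambda]$,
\[
I\big(\tfrac32\lambda\big)\le\Gamma\delta^\theta I(\lambda).
\]
\end{lem}
\proof
All constants in this proof depend only on $\Omega$ and $L$. Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[\frac32,\infty)$.
Then $w:=\zeta(\neps/\lambda)$ vanishes for small $t$. With $F:=D_\eps(\neps)\nabla\neps-\neps S_\eps\cdot\nabla\ceps$ we have
\[
w_t=\nabla\cdot W+h,\qquad W:=\frac1\lambda\zeta'\Big(\frac\neps\lambda\Big)F-w\ueps,\qquad h:=-\frac1{\lambda^2}\zeta''\Big(\frac\neps\lambda\Big)\nabla\neps\cdot F,
\]
and $W\cdot\nu=0$ on $\pO$. Lemma \ref{lem_layer} with $k=\lambda$, (\ref{poinc}) and Lemma \ref{lem_u} yield
\begin{equation}\label{rec1}
\int_0^T\|w\|_{W^{1,2}(\Omega)}^2\le C\delta^2I(\lambda),\qquad\int_0^T\!\!\io|W|^2\le CI(\lambda),\qquad\int_0^T\!\!\io|h|\le C\delta I(\lambda).
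\end{equation}
Let $g:=|\nabla\ceps|^2$ where $0<t<T$ and $\neps>\frac32\lambda$, and $g:=0$ elsewhere. Then $I_1:=I(\frac32\lambda)$ is the integral of $g$, and we may assume
that $I_1>0$. We choose
\[
d:=\frac1\delta\qquad\mbox{and}\qquad V:=G_d^-g .
\]
Then $V\ge0$, $V(\cdot,T)=0$ and $-V_t+dBV=g$. By Lemma \ref{lem_en} and (\ref{E}), with $K:=Cd^{1-\theta}$,
\begin{equation}\label{rec2}
\int_0^T\!\!\io gV\le KI_1\qquad\mbox{and}\qquad\int_0^T\|V\|_{W^{1,2}(\Omega)}^2\le K\delta I_1 .
\end{equation}
As $h$ is controlled only in $L^1$, we truncate $V$ by means of $\Psi(\xi):=K(1-e^{-\xi/K})$. For $\xi\ge0$ this function satisfies $0\le\Psi\le K$, $0<\Psi'\le1$ and $\Psi''<0$.
Since $w=1$ wherever $g>0$, Jensen's inequality and (\ref{rec2}) give
\[
\int_0^T\!\!\io w\Psi'(V)g=\int_0^T\!\!\io e^{-V/K}g\ge\frac{I_1}e .
\]
We now test the equation for $V$ by $w\Psi'(V)$ and drop the term containing $\Psi''$.
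No temporal boundary terms appear, because $w(\cdot,0)=0$ and $\Psi(V(\cdot,T))=0$. Thus
\begin{align*}
\frac{I_1}e&\le\int_0^T\!\!\io w_t\Psi(V)+d\int_0^T\!\!\io\big(|\nabla w||\nabla V|+wV\big)\\
&\le\int_0^T\!\!\io|W||\nabla V|+K\int_0^T\!\!\io|h|+d\int_0^T\|w\|_{W^{1,2}(\Omega)}\|V\|_{W^{1,2}(\Omega)}\\
&\le C\big(K\delta I_1I(\lambda)\big)^{\frac12}+CK\delta I(\lambda)
\end{align*}
by (\ref{rec1}) and (\ref{rec2}). Since $K\delta=C\delta^\theta$, Young's inequality completes the proof.
\qed

\subsection{An $L^\infty$ bound for general consumption rates}
A layer cannot be crossed if little signal is dissipated above its midpoint.

\begin{lem}\label{lem_bar}
There exists $\eta_0>0$ with the following property. If $[\lambda,2\lambda]$ is a $\delta$-layer and
\[
\lambda^{\frac32}\delta^4I_{\eps,T}\big(\tfrac32\lambda\big)\le\eta_0\qquad\mbox{for all }T>0,
\]
then $\neps<2\lambda$ in $\bO\times[0,\infty)$.
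\end{lem}
\proof
Otherwise let $T>0$ be the first time at which $\max_{\bO}\neps=2\lambda$.
Put $k_i:=(\frac74-2^{-i-2})\lambda$ and $z_i:=(\neps-k_i)_+/\lambda$ for $i\ge0$. On $\{\neps>k_{i+1}\}$ we have $z_i>2^{-i-3}$.
By (\ref{grad1}), (\ref{sob}), (\ref{poinc}) and Lemma \ref{lem_layer},
\[
I(k_{i+1})\le C\lambda\,2^{\frac{10i}3}\int_0^T\!\!\io z_i^{\frac{10}3}\le C\lambda\,2^{\frac{10i}3}\delta^{\frac83}I(k_i)^{\frac53}.
\]
So $y_i:=\lambda^{3/2}\delta^4I(k_i)$ satisfies $y_{i+1}\le C2^{10i/3}y_i^{5/3}$, with $C$ independent of $\lambda$ and $\delta$.
If $\eta_0$ is small, (\ref{iter}) gives $I(k_i)\to0$. The last inequality in Lemma \ref{lem_layer} then shows that $\neps(\cdot,T)\le\frac74\lambda$, a contradiction.
\qed

\begin{lem}\label{lem_A}
Let $\delta_\star:=(16\Gamma)^{-1/\theta}$. If (\ref{mean}) holds, then there exists $M>0$ such that $\neps\le M$ in $\Omega\times(0,\infty)$ for all $\eps\in(0,1)$.
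\end{lem}
\proof
By (\ref{mean}) there are arbitrarily large $J$ with $2^J\ge M_0$ and $\prod_{j=J}^{2J-1}\delta_j<\delta_\star^J$. For all $j\ge J$,
\[
I(2^{j+1})\le I\big(\tfrac32\cdot2^j\big)\le\Gamma\delta_j^\theta I(2^j).
\]
Indeed, this follows from Lemma \ref{lem_rec} if $\delta_j<1$, and from monotonicity if $\delta_j=1$.
Let $l$ be the largest index in $\{J,\dots,2J-1\}$ with $\delta_l<1$, and let $\lambda:=2^l$. Then $[\lambda,2\lambda]$ is a $1$-layer, and for all $\eps$ and $T$,
\[
\lambda^{\frac32}I\big(\tfrac32\lambda\big)\le8^J\,\Gamma^J\Big(\prod_{j=J}^{2J-1}\delta_j\Big)^\theta\io c_0^2\le2^{-J}\io c_0^2 .
\]
For large $J$, Lemma \ref{lem_bar} gives $\neps<2\lambda$.
\qed

\subsection{Two pointwise estimates for a scalar equation}
To prepare the proofs of Theorems \ref{theo3} and \ref{theo4}, we consider solutions
$v\in C^0(\bO\times[0,T])\cap C^{2,1}(\bO\times(0,T])$ of
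\begin{equation}\label{v}
v_t=\nabla\cdot\big(a(v)\nabla v+F\big)\ \mbox{ and }\ 0\le v\le1\ \mbox{ in }\Omega\times(0,T],\qquad\partial_\nu v=F\cdot\nu=0\ \mbox{ on }\pO .
\end{equation}
Here $F\in C^{1,0}(\bO\times(0,T];\R^3)$, and $a\in C^1([0,1])$ satisfies $0<a\le1$. We write $p(\xi):=\int_0^\xi a$ and $\Omega_r(x):=\Omega\cap B_r(x)$.
The following version of De Giorgi's lemma needs no lower bound for $a$.

\begin{lem}\label{lem_DG}
For $K>0$ and $\eta>0$ there exists $y_\star=y_\star(\Omega,K,\eta)>0$ with the following property. Let $r\in(0,1]$, $x_0\in\bO$, $t_0\in(r^2,T]$ and $k\ge0$.
If (\ref{v}) holds with $|F|\le\frac Kr$, and if
\[
\big|\{p(v)>k\}\cap\big(\Omega_r(x_0)\times(t_0-r^2,t_0)\big)\big|\le y_\star r^5,
\]
then $p(v(x_0,t_0))\le k+\eta$.
\end{lem}
\proof
Let $r_i:=\frac r2(1+2^{-i})$, $k_i:=k+\eta(1-2^{-i})$, $Q_i:=\Omega_{r_i}(x_0)\times(t_0-r_i^2,t_0)$ and $y_i:=r^{-5}|\{p(v)>k_i\}\cap Q_i|$.
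Take a cut-off function $\zeta$ which equals $1$ on $Q_{i+1}$, vanishes in $(\Omega\times(0,t_0))\setminus Q_i$, and satisfies $|\nabla\zeta|^2+|\zeta_t|\le C4^ir^{-2}$.

Put $z:=(p(v)-k_i)_+$ and $\Phi(\xi):=\int_0^\xi(p-k_i)_+$. Since $a\le1$, we have $\frac12z^2\le\Phi(v)\le z\le1$.
Testing (\ref{v}) by $\zeta^2z$ gives
\[
\frac d{dt}\io\zeta^2\Phi(v)+\io\zeta^2|\nabla z|^2=2\io\zeta\zeta_t\Phi(v)-2\io\zeta z\nabla z\cdot\nabla\zeta-\io F\cdot\nabla(\zeta^2z).
\]
By Young's inequality,
\[
\sup_{t<t_0}\io(\zeta z)^2+\int_0^{t_0}\|\zeta z\|_{W^{1,2}(\Omega)}^2\le C4^ir^3y_i .
\]
Now (\ref{sob}) yields $(2^{-i-1}\eta)^{10/3}y_{i+1}\le C(4^iy_i)^{5/3}$. The claim follows from (\ref{iter}) and the continuity of $v$.
\qed

This lets us extend the Harnack inequality to equations that are uniformly parabolic only where $v$ is small.

\begin{lem}\label{lem_H}
For $\Lambda_1\ge1$ there exist $\sigma_0>0$ and $\Gamma_1\ge1$, depending only on $\Omega$ and $\Lambda_1$, with the following property.
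Let $\sigma\in(0,\sigma_0]$, and let (\ref{v}) hold with
\[
a\ge\tfrac1{\Lambda_1}\ \mbox{ on }[0,\tfrac12],\qquad|F|\le\sigma^{-\frac12}v\qquad\mbox{and}\qquad v(\cdot,0)>\tfrac12\ \mbox{ in }\bO .
\]
Then, with the convention that $v:=1$ for $t<0$,
\[
v(y,t-\sigma)\le\Gamma_1\,e^{\Gamma_1|x-y|^2/\sigma}\,v(x,t)\qquad\mbox{for all }x,y\in\bO\mbox{ and }t\le T .
\]
\end{lem}
\proof
We first show that there is $C_1\ge2$ such that
\begin{equation}\label{H1}
v(y,t-r^2)\le C_1v(x,t)\qquad\mbox{whenever }0<r\le\sqrt\sigma\mbox{ and }|x-y|\le r .
\end{equation}
We use the weak Harnack inequality for nonnegative supersolutions, and the Harnack inequality for nonnegative solutions, of uniformly parabolic equations in
divergence form with bounded measurable coefficients (\cite{trudinger}). Under no-flux conditions both hold up to the boundary for small radii. To see this,
one flattens $\pO$ by a volume-preserving map $(x',x_3)\mapsto(x',x_3-\gamma(x'))$ and reflects evenly. This determines $\sigma_0\le1$.

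Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(\xi)=\xi$ on $[0,\frac14]$ and $\Theta$ constant on $[\frac12,1]$. Then $V:=\Theta(v)$ is constant
for negative and for small positive times. For positive times,
\begin{align*}
V_t&=\nabla\cdot\big(a(v)\nabla V+\Theta'(v)F\big)-\Theta''(v)\big(a(v)|\nabla v|^2+F\cdot\nabla v\big)\\
&\ge\nabla\cdot\big(a(\min\{v,\tfrac12\})\nabla V+\Theta'(v)F\big)-Cr^{-2}V
\end{align*}
by Young's inequality, and $|\Theta'(v)F|\le V/r$ by concavity. Hence the weak Harnack inequality gives
\begin{equation}\label{H2}
\int_{t-6r^2}^{t-r^2/2}\!\!\int_{\Omega_{4r}(x)}V\le C_2r^5v(x,t).
\end{equation}
As $v\le1$, it suffices to prove (\ref{H1}) when $v(x,t)$ is below a small constant depending on $\Omega$ and $\Lambda_1$.
Then (\ref{H2}) forces $t>5r^2$, since $V\ge\frac14$ for negative times. It also shows that the part of $\{v>\frac18\}$ in the domain of integration has measure
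at most $8C_2r^5v(x,t)$. So Lemma \ref{lem_DG}, with $K=1$, $k=p(\frac18)$ and $\eta=\frac1{8\Lambda_1}$, applies at each point of
\[
\Omega_{3r}(x)\times\big(t-4r^2,t-\tfrac12r^2\big)
\]
and gives $v\le\frac14$ there. In this cylinder $v=V$ solves a uniformly parabolic equation. By the Harnack inequality, $v(y,t-r^2)$ is bounded by a
multiple of the infimum of $v$ over $\Omega_r(x)\times(t-\frac34r^2,t-\frac12r^2)$. Together with (\ref{H2}), this proves (\ref{H1}).

Any $x,y\in\bO$ can be joined in $\bO$ by a curve of length at most $C_3|x-y|$. Let $N:=\lfloor C_3^2|x-y|^2/\sigma\rfloor+1$ and $r:=\sqrt{\sigma/N}$, so that
$Nr\ge C_3|x-y|$. Applying (\ref{H1}) $N$ times along the curve, we obtain $v(y,t-\sigma)\le C_1^Nv(x,t)$.
\qed

\subsection{An $L^\infty$ bound from a single layer}
If consumption is non-degenerate at $c=0$, one layer of large diffusivity is enough.

\begin{lem}\label{lem_B}
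Under the assumptions of Theorem \ref{theo3} there exists $M>0$ such that $\neps\le M$ in $\Omega\times(0,\infty)$ for all $\eps\in(0,1)$.
\end{lem}
\proof
{\em Step 1: Choice of constants.}
Fix $\kappa>0$ with $f(c)\ge\kappa c$ on $[0,L]$. For $M\ge M_0$ write
\[
v:=1-\frac\neps M\qquad\mbox{and}\qquad z:=\ceps+\frac{|\nabla\ceps|}{\sqrt M}.
\]
By Lemma \ref{lem_grad} there is $C_1\ge1$, independent of $M$, such that if $v\ge0$ up to time $T$, then $z\le C_1$ up to time $T$, and for $T>\frac1M$,
\begin{equation}\label{B1}
z(x_0,T)\le C_1\sup\Big\{\ceps(x,t)\ \Big|\ x\in\Omega,\ |x-x_0|^2<\tfrac1M,\ T-\tfrac1M<t<T\Big\}.
\end{equation}
Take $\sigma_0$ and $\Gamma_1$ from Lemma \ref{lem_H} with $\Lambda_1:=2\Lambda$. Choose $\tau>2$ and then $K$ such that
\begin{equation}\label{B2}
C_1\Gamma_1e^{1-\kappa(\tau-2)/4}\le\frac12\qquad\mbox{and}\qquad K:=4C_1\Gamma_1e^{\kappa\tau/4}.
\end{equation}
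By (\ref{unb}) there are arbitrarily large $M$ with $D(M)=\max_{[0,M]}D$, and $d:=D(M)+2$ tends to infinity along these $M$.
We fix one of them, with $M$ and $d$ as large as required below. These requirements do not involve $\eps$. By (\ref{doub}),
\begin{equation}\label{B3}
D_\eps\le d\ \mbox{ on }[0,M]\qquad\mbox{and}\qquad D_\eps\ge D\ge\frac d{2\Lambda}\ \mbox{ on }\Big[\frac M2,M\Big].
\end{equation}
In particular, $[\frac M2,M]$ is a $\delta$-layer with $\delta=2\Lambda L/d$. If $\tau d>\sigma_0M$, then $M^{3/2}\delta^4\le CM^{-5/2}$, and for large $M$ the claim
follows from Lemma \ref{lem_bar} and (\ref{diss}). We may thus assume that $\tau d\le\sigma_0M$. We shall prove that
\begin{equation}\label{B4}
z<Kv\qquad\mbox{in }\bO\times(0,\infty),
\end{equation}
which implies $\neps<M$.

For small $t$ we have $v>\frac12$, and so (\ref{B4}) holds. If it fails later, there are $T>0$ and $x_0\in\bO$ such that
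\[
z\le Kv\ \mbox{ in }\bO\times(0,T]\qquad\mbox{and}\qquad z(x_0,T)=Kv_0,\quad\mbox{where }v_0:=v(x_0,T).
\]

\smallskip\noindent
{\em Step 2: $v$ has decayed only slowly.}
In the time variable $dt$, the function $v$ solves (\ref{v}) with
\[
a(\xi)=\frac{D_\eps(M(1-\xi))}d\qquad\mbox{and}\qquad F=\frac1d\Big(\frac\neps MS_\eps\cdot\nabla\ceps-v\ueps\Big).
\]
By (\ref{grad1}) and $z\le Kv$, we have $|F|\le(LK+1)\frac{\sqrt M}d\,v$. This is at most $(\tau d/M)^{-1/2}v$ if $d\ge\tau(LK+1)^2$.
In view of (\ref{B3}), Lemma \ref{lem_H} applies with every $\sigma\le\tau d/M$. Iterating it back to negative times shows that $v_0>0$.
With $t_1:=T-\frac\tau M$ and $t_2:=T-\frac1M$, it also gives
\begin{equation}\label{B5}
v(x,t)\le\Gamma_1v_0\exp\Big(\frac{\Gamma_1M}d|x-x_0|^2\Big)\qquad\mbox{for all }x\in\bO\mbox{ and }t\in[t_1,t_2].
\end{equation}
Since $\Gamma_1v_0\le\Gamma_1C_1/K\le\frac14$, we have $v(x_0,t_1)\le\frac14$, and hence $t_1>0$.

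\smallskip\noindent
{\em Step 3: $\ceps$ has decayed quickly.}
By the exterior ball condition, $(x-x_0)\cdot\nu(x)\ge-C_2|x-x_0|^2$ for $x\in\pO$.
Fix $\zeta\in C^2(\bO)$ with $1\le\zeta\le2$ and $\partial_\nu\zeta\ge4C_2$. Then $q(x):=\zeta(x)|x-x_0|^2$ satisfies
\[
\partial_\nu q\ge0,\qquad|\nabla q|^2\le C_3q\qquad\mbox{and}\qquad|\Delta q|\le C_3
\]
with $C_3=C_3(\Omega)$. On $[t_1,T]$ let $\alpha(t):=\frac{\Gamma_1M}d\big(1+\frac M\tau(t-t_1)\big)$, so that
$\frac{\Gamma_1M}d\le\alpha\le\frac{2\Gamma_1M}d$ and $\alpha'=\frac{\Gamma_1M^2}{\tau d}$.
For ${\cal L}:=\partial_t-\Delta+\ueps\cdot\nabla$, (\ref{grad1}) and Young's inequality give
\begin{equation}\label{B6}
e^{-\alpha q}{\cal L}e^{\alpha q}\ge\Big(\alpha'-C_3\Big(1+\frac2\kappa\Big)\alpha^2\Big)q-C_3\alpha-\frac{\kappa M}8\ge-\frac{\kappa M}4,
\end{equation}
provided that $d$ is large in terms of $\tau,\kappa,\Gamma_1$ and $C_3$. Let $h$ be continuous with $h(t_1)=0$, $h'=\frac{\kappa M}4$ on $(t_1,t_2)$ and
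$h'=-\frac{\kappa M}4$ on $(t_2,T)$. Put
\[
\bar c:=K\Gamma_1v_0\,e^{\alpha q-h}.
\]
Then $\partial_\nu\bar c\ge0$, and $\ceps\le Kv\le\bar c$ at time $t_1$ by (\ref{B5}). We claim that ${\cal L}(\ceps-\bar c)\le0$ wherever $\ceps>\bar c$.

For $t\in(t_2,T)$ this follows from ${\cal L}\ceps\le0\le{\cal L}\bar c$. Let $t\in(t_1,t_2)$. At points with $v\ge\frac12$, (\ref{B5}) and (\ref{B2}) give
$\bar c\ge\frac K2e^{-\kappa\tau/4}\ge C_1\ge\ceps$. At all other points $\neps>\frac M2$, so that ${\cal L}\ceps\le-\frac{\kappa M}2\ceps$, whereas
${\cal L}\bar c\ge-\frac{\kappa M}2\bar c$ by (\ref{B6}). This proves the claim. Testing by $(\ceps-\bar c)_+$, we conclude that $\ceps\le\bar c$ in $\Omega\times[t_1,T]$.

On the cylinder in (\ref{B1}) we have $h\ge\frac\kappa4(\tau-2)$, and $\alpha q\le4\Gamma_1/d\le1$ for large $d$. Hence (\ref{B1}) and (\ref{B2}) yield
\[
Kv_0=z(x_0,T)\le C_1K\Gamma_1v_0\,e^{1-\kappa(\tau-2)/4}\le\frac12Kv_0 .
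\]
This contradicts $v_0>0$ and proves (\ref{B4}).
\qed

\section{The limit $\eps\searrow0$. Proof of Theorems \ref{theo1}--\ref{theo3}}
Let $H(s):=\int_0^sD$ and $H_\eps(s):=\int_0^sD_\eps$. We use the following solution concept, which is slightly stronger than that in \cite{win15}.
As usual, the pressure is recovered from the third identity.

\begin{defi}\label{defi_weak}
A {\em global weak solution} of (\ref{0}), (\ref{0i}), (\ref{0b}) is a triple $(n,c,u)$ with nonnegative $n,c\in L^\infty_{loc}(\bO\times[0,\infty))$, with
$H(n),c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ and with solenoidal $u\in L^2_{loc}([0,\infty);W_0^{1,2}(\Omega;\R^3))$, such that
\begin{align*}
\int_0^\infty\!\!\io n\varphi_t+\io n_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big(\nabla H(n)-nS(x,n,c)\cdot\nabla c-nu\big)\cdot\nabla\varphi,\\
\int_0^\infty\!\!\io c\varphi_t+\io c_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io(\nabla c-cu)\cdot\nabla\varphi+\int_0^\infty\!\!\io nf(c)\varphi,\\
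\int_0^\infty\!\!\io u\cdot\psi_t+\io u_0\cdot\psi(\cdot,0)&=\int_0^\infty\!\!\io\nabla u:\nabla\psi-\int_0^\infty\!\!\io n\nabla\phi\cdot\psi
\end{align*}
for all $\varphi\in C_0^\infty(\bO\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{defi}

A uniform bound for $\neps$ is all that is needed to construct such a solution, however strongly $D$ degenerates at $n=0$.

\begin{lem}\label{lem_lim}
Suppose that $\neps\le M$ in $\Omega\times(0,\infty)$ for all $\eps\in(0,1)$. Then along some sequence $\eps=\eps_j\searrow0$,
\begin{equation}\label{conv}
\begin{array}{l}
\neps\to n\quad\mbox{a.e.\ in }\Omega\times(0,\infty)\mbox{ and in }C^0_{loc}\big([0,\infty);(W^{1,2}(\Omega))^\star\big),\\[1mm]
(\ceps,\ueps)\to(c,u)\quad\mbox{in }C^0_{loc}(\bO\times[0,\infty)),
\end{array}
\end{equation}
where $(n,c,u)$ is a global weak solution with the properties stated in Theorem \ref{theo1}. Moreover, $\nabla H(n)\in L^2(\Omega\times(0,\infty))$, and $c$ and
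$\nabla c$ are uniformly H\"older continuous in $\bO\times[1,\infty)$.
\end{lem}
\proof
Choose $r$ so large that $2\beta-\frac3r>1$. The integral formula in (\ref{0eps}) bounds $\ueps$ in $L^\infty((0,\infty);D(A_r^\beta))$, and
$D(A_r^\beta)\hookrightarrow C^1(\bO)$. It also gives H\"older continuity in time, uniformly in $\eps$.
By Lemma \ref{lem_grad}, $\nabla\ceps$ and hence $c_{\eps t}-\Delta\ceps$ are uniformly bounded.
Parabolic regularity (\cite{LSU}) gives uniform H\"older bounds for $\ceps$ in $\bO\times[0,\infty)$, and for $\nabla\ceps$ in $\bO\times[\tau,\infty)$ for each $\tau>0$.
Along a sequence, $\ceps$ and $\ueps$ therefore converge as claimed, and $\nabla\ceps\to\nabla c$ pointwise.

Lemma \ref{lem_Phi} with $\Phi(s):=\int_0^sH_\eps$, together with (\ref{diss}), gives
\begin{equation}\label{lim1}
\int_0^\infty\!\!\io|\nabla H_\eps(\neps)|^2\le C .
\end{equation}
Hence $n_{\eps t}$ is bounded in $L^2((0,T);(W^{1,2}(\Omega))^\star)$ for each $T>0$. By the Arzel\`a-Ascoli theorem we may assume that $\neps\to n$ in
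$C^0_{loc}([0,\infty);(W^{1,2}(\Omega))^\star)$. Combining this with (\ref{lim1}) and the bound $|H_\eps-H|\le2\eps M$ on $[0,M]$, we see that
\[
\int_0^T\!\!\io(n_{\eps_j}-n_{\eps_l})\big(H(n_{\eps_j})-H(n_{\eps_l})\big)\to0\qquad\mbox{as }j,l\to\infty .
\]
As $H$ is continuous and strictly increasing on $[0,M]$, $(n_{\eps_j})$ is a Cauchy sequence in measure. So a subsequence converges a.e., and then
$\nabla H_\eps(\neps)\rightharpoonup\nabla H(n)$ in $L^2(\Omega\times(0,\infty))$.

We can now pass to the limit in the weak form of (\ref{0eps}). The bounds in (\ref{bound}) carry over for every $t$.
Since $n$ is bounded in $L^\infty(\Omega)$ and continuous in $(W^{1,2}(\Omega))^\star$, it is weak-$\star$ continuous.
\qed

\proofc of Theorem \ref{theo2}.\quad
Combine Lemma \ref{lem_A} with Lemma \ref{lem_lim}. The number $\delta_\star$ depends only on $\Omega$ and $L$, because $\theta$ and $\Gamma$ do.
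\qed

\proofc of Theorem \ref{theo1}.\quad
By (\ref{ratio}) we have $\delta_j\to0$. So (\ref{mean}) holds whatever the value of $L$.
\qed

\proofc of Theorem \ref{theo3}.\quad
Combine Lemma \ref{lem_B} with Lemma \ref{lem_lim}.
\qed

\section{Stabilization. Proof of Theorem \ref{theo4}}
Let $(n,c,u)$ and $M$ be as in Lemma \ref{lem_lim}. The integrability of $|\nabla H(n)|^2$ gives convergence of $n$ in measure, and Lemma \ref{lem_DG} turns this into uniform convergence.

\begin{lem}\label{lem_n}
We have $n(\cdot,t)\to\onz$ in $L^\infty(\Omega)$ as $t\to\infty$.
\end{lem}
\proof
Since $n-\onz$ has mean zero, Poincar\'e's inequality gives
\[
\io(n-\onz)\big(H(n)-H(\onz)\big)\le C\|\nabla H(n)\|_2\qquad\mbox{for a.e.\ }t>0 .
\]
As $\nabla H(n)\in L^2(\Omega\times(0,\infty))$, it follows that for each $\eta>0$,
\begin{equation}\label{n1}
\big|\{|H(n)-H(\onz)|>\tfrac\eta2\}\cap\big(\Omega\times(t-1,t)\big)\big|\to0\qquad\mbox{as }t\to\infty .
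\end{equation}
Let $d:=\max_{[0,M]}D+2$. In the time variable $dt$, both $\frac\neps M$ and $1-\frac\neps M$ solve problems of the form (\ref{v}) with uniformly bounded $F$.
The corresponding functions $p(v)$ are $\frac{H_\eps(\neps)}{Md}$ and $\frac{H_\eps(M)-H_\eps(\neps)}{Md}$.
Lemma \ref{lem_DG} with $r=1$ thus provides $y>0$, independent of $\eps$ and of $t>1$, such that
\begin{equation}\label{n2}
\big|\{|H_\eps(\neps)-H_\eps(\onz)|>\eta\}\cap\big(\Omega\times(t-1,t)\big)\big|\le y
\end{equation}
implies $|H_\eps(\neps(\cdot,t))-H_\eps(\onz)|\le2\eta$ in $\Omega$.

By (\ref{n1}) and (\ref{conv}), for each sufficiently large $t$ the inequality (\ref{n2}) holds for all small $\eps=\eps_j$.
For small $\eps_j$, the function $n_{\eps_j}(\cdot,t)$ then takes its values in the closed interval $\{s\in[0,M]\,|\,|H(s)-H(\onz)|\le3\eta\}$.
So does its weak limit $n(\cdot,t)$. These intervals shrink to $\{\onz\}$ as $\eta\searrow0$.
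\qed

The other two components now follow easily.

\begin{lem}\label{lem_cu}
As $t\to\infty$, $u(\cdot,t)\to0$ in $W^{1,\infty}(\Omega)$. If $n_0\not\equiv0$ and $f>0$ on $(0,\infty)$, then also $c(\cdot,t)\to0$ in $W^{1,\infty}(\Omega)$.
\end{lem}
\proof
The integral formula in (\ref{0eps}) remains valid for $u$ and $n$, and $\proj\nabla\phi=0$. With $r$ as in the proof of Lemma \ref{lem_lim} and some $\mu>0$, we obtain
\[
\|u(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\mu t}+C\int_0^ts^{-\beta}e^{-\mu s}\|n(\cdot,t-s)-\onz\|_r\,ds .
\]
The right-hand side tends to zero by Lemma \ref{lem_n}.

If $\onz>0$, then $n\ge\frac12\onz$ for all times beyond some $t_0\ge1$. By (\ref{diss}) and Fatou's lemma, $\int_{t_0}^\infty\io f(c)<\infty$.
Since $f(c)$ is uniformly continuous, $f(c(\cdot,t))\to0$ uniformly. If $f>0$ on $(0,L]$, this means that $c(\cdot,t)\to0$ uniformly.
Interpolation with the H\"older bound for $\nabla c$ gives convergence in $W^{1,\infty}(\Omega)$.
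\qed

\proofc of Theorem \ref{theo4}.\quad
The assertions are those of Lemma \ref{lem_n} and Lemma \ref{lem_cu}.
\qed

\end{document}
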